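\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle_M}
\newcommand{\cstar}{c_{*}}
\newcommand{\ca}{c_{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\dd}{\,\mathrm{d}}

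\title{A Short Proof of the Universality of Online Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N$ random vectors in $\R^M$ must be signed as they arrive, so
as to keep the $\ell^\infty$ norm of their signed sum small.  Jo and Lee
proved that, for $M/N\to\alpha$ and standardized i.i.d.\ entries with a
finite fourth moment, the optimum is $(R_\alpha+o(1))\sqrt N$, both in
expectation and with high probability.  Here $R_\alpha$ is the Brownian
control value of Fiedler, Jackson, Lacker, and Niles-Weed.

We give a short, self-contained proof of the whole theorem.  Our algorithm
follows a Brownian control only on average over the coordinates.  A greedy
rule for a regularized maximum then removes the remaining error in every
coordinate, using a small fraction of the vectors.  The lower bound follows
by evaluating a dual certificate on the discrete process.  Neither direction
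needs a coupling, a strong approximation, a F\"ollmer drift, or a limit
theorem on path space.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\xi_1,\ldots,\xi_N\in\R^M$ have i.i.d.\ entries with law $\mu$.  An
online algorithm picks each sign $\eps_k\in\{-1,+1\}$ as a function of
$\xi_1,\ldots,\xi_k$ and an independent random seed.  Its cost is
\[
D_{M,N}:=\left\|\frac1{\sqrt N}\sum_{k=1}^N\eps_k\xi_k\right\|_\infty .
\]
The regime of interest is $M/N\to\alpha\in(0,\infty)$.

Random signs give a cost of order $\sqrt{\log N}$ for Rademacher entries,
and Bansal and Spencer \cite{BS20} showed that an online algorithm can bring
this down to $O(1)$.  Fiedler, Jackson, Lacker, and Niles-Weed \cite{FJLNW26}
found the limit of the optimal expected cost for Gaussian entries, and showed
that it remains a lower bound under a fourth-moment assumption.  Jo and Lee
\cite{JL26} supplied the matching upper bound.  They couple all $M$
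coordinates to controlled Brownian paths, with errors that vanish in the
maximum norm, and they take the lower bound from the compactness theory of
\cite{FJLNW26}.

We show that both bounds can be obtained by comparing only \emph{averages}
over the coordinates with Brownian expectations.

\subsection{Our results}
\label{sec:results}

Let $B$ be a standard Brownian motion, and let $(\cF^B_t)$ be its completed
filtration.  For $c>0$, let $\cU(c)$ be the set of $\cF^B$-progressive
processes $u$ on $[0,1]$ with $\norm{u_t}_{L^2}\le c$ for almost every $t$.
Put
\begin{equation}
\cstar:=\sqrt{\frac2\pi},\qquad
\ca:=\frac{\cstar}{\sqrt\alpha},\qquad
Y^u:=B_1+\int_0^1u_t\dd t,\qquad
R_\alpha:=\inf_{u\in\cU(\ca)}\norm{Y^u}_{L^\infty}.
\label{eq:R}
\end{equation}
The scaling $B_t\mapsto\sqrt\alpha\,B_{t/\alpha}$ shows that this is the
constant $\sqrt\alpha\,V^\infty_{1/\alpha}$ of \cite{FJLNW26,JL26}, where
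$V_T^\infty$ is the same infimum with horizon $T$ and budget $\cstar$.
Our contribution is a new proof of the following result.

\begin{theorem}[{Jo and Lee \cite[Theorem~1.1]{JL26}}]
\label{thm:main}
Let $M/N\to\alpha\in(0,\infty)$, and let $\mu$ be a centered law of variance
one with a finite fourth moment.  Then
\[
\inf_{\eps\ \mathrm{online}}\E_\mu D_{M,N}\longrightarrow R_\alpha<\infty,
\]
and the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item Given $\kappa>R_\alpha$ and $K<\infty$, a single randomized online
algorithm, determined by $(\alpha,\kappa,K)$, achieves
\[
\Pp_\mu(D_{M,N}>\kappa)+\E_\mu(D_{M,N}-\kappa)_+\longrightarrow0
\]
for each such $\mu$ whose fourth moment is at most $K$.
\item If $\kappa<R_\alpha$, then
$\sup_{\eps\ \mathrm{online}}\Pp_\mu(D_{M,N}\le\kappa)\to0$.
\end{enumerate}
\end{theorem}

The proof invokes no result from \cite{FJLNW26}, \cite{JL26}, or the rest of
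the discrepancy literature.  Its main outside tools are the Wasserstein
Berry--Esseen inequality, Burkholder's inequality, and separation of convex
sets in $L^2$.  Jo and Lee also prove a separate quantitative estimate
\cite[Theorem~1.3]{JL26}, whose rate we do not recover.

\subsection{Overview of the proof}
\label{sec:overview}

\paragraph{Averages over the rows.}
Split the signed sum into a predictable part and a martingale.  Because
$\eps_k^2=1$, a martingale increment has conditional covariance equal to the
identity minus a matrix of rank one, whatever the algorithm does.
Lindeberg's method then shows that averages of smooth functions over the
rows of the martingale behave like Brownian expectations, and even like
conditional ones (Proposition~\ref{prop:rows}).  This estimate serves both
directions of the theorem.

\paragraph{The online algorithm.}
On the first $(1-h)N$ columns, the algorithm imitates a nearly optimal
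control, multiplied by $1-h$.  Averaging over rows shows that the excess of
the signed sum over a level slightly above $R_\alpha$ has root mean square
$O(h^2)$.  Individual coordinates may still be large.

The main step is to remove this excess with the last $hN$ columns
(Proposition~\ref{prop:correction}).  We feed it in equal installments into
an auxiliary vector, and sign each column against the gradient $p$ of a
regularized maximum of that vector.  Put $s=\sqrt N\norm p_2$.  Per unit
time, the signs decrease the potential by a constant multiple of $s$.  The
installments increase it by $O(hs)$, and the second-order term by
$O(1+s^{2/5})$.  So the potential grows at a bounded expected rate from
\emph{every} state, and it barely moves in a short time $h$.  No sharp
constant is needed here.  Consequently, this stage uses no normal
approximation and does not require $p$ to be delocalized.

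\paragraph{Lower bounds.}
If $\kappa<R_\alpha$, some functional $Z$ of the Brownian path separates the
attainable variables $Y^u$ from the variables bounded by $\kappa$.  We
evaluate $Z$ on each row of the discrete martingale.  The inner product of
the resulting vector with the signed sum certifies that $D_{M,N}>\kappa$.

\subsection{Related work}
\label{sec:related}

The closest work is \cite{JL26}.  From it we keep the division into a
controlled stage and a short block with a fixed correction, a scheme that
goes back to \cite{FJLNW26,JL26a}.  We also keep three elementary devices of
\cite{JL26}: subtracting the prescribed drift to recover the driving noise,
smoothing the sign (Lemma~\ref{lem:sign} is a variant of their Lemma~3.1),
and bounding the large entries by unsigned row sums.  What we replace is
their analysis, which uses successive maximal couplings, a delocalizing
perturbation, Sakhanenko's strong approximation, and an Euler scheme for a
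F\"ollmer diffusion.

The Doob decomposition and the drift budget $\cstar$ are from \cite{FJLNW26}.
That paper also gives a dual description of the control value, involving the
normalized martingale used in Lemma~\ref{lem:dual}; see its Section~1.3.  Its
lower bound, however, is proved through tightness of empirical path measures
and identification of their limits.  Applying the certificate directly to
the discrete process avoids these steps.

Our potential is the $\ell_{4/5}$-regularized maximum, written as a minimum
over the position of a barrier.  Pesenti and Vladu \cite{PV23} brought this
family of potentials to discrepancy, building on \cite{BSS12,ALO15}, and
proved a Taylor bound of the form \eqref{eq:taylor}.  Bansal and Spencer
\cite{BS20} sign random vectors greedily for a fixed inverse polynomial
barrier.  Wengiel \cite{W26} uses regularization and a gradient rule to obtain
online discrepancy $O(\sqrt M)$ for sub-exponential entries.  These two
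online results give the order of magnitude.  Our observation is that, over a
short time, such a rule turns a small error in mean square into an
arbitrarily small error in the maximum norm, which suffices for the exact
constant.

\paragraph{Organization.}
Section~\ref{sec:control} contains two lemmas on the control problem, and
Section~\ref{sec:estimates} the estimates for signed vectors.  The algorithm
is in Section~\ref{sec:algorithm}.  Section~\ref{sec:lower} gives the lower
bound and finishes the proof of Theorem~\ref{thm:main}.

\section{The Brownian control problem}
\label{sec:control}

\subsection{Online algorithms and normalization}
\label{sec:model}

Limits are taken along any sequence of pairs $(M,N)$ with $N\to\infty$ and
$M/N\to\alpha$.  In estimates we assume $\alpha/2\le M/N\le2\alpha$.  The law
$\mu$ is centered, has variance one, and has fourth moment at most $K$; thus
$K\ge1$.  Constants in $C$ and $O(\cdot)$ may depend on $\alpha$, $K$, and
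other fixed parameters or test functions, but not on $M$ or $N$.

An online algorithm comes with a filtration $(\cF_k)$ such that
$(\eps_k,\xi_k)$ is $\cF_k$-measurable and $\xi_k$ is independent of
$\cF_{k-1}$.  For a general algorithm we put the seed in $\cF_0$; for our own,
the auxiliary randomness is revealed when it is used.  Write
$X_k:=N^{-1/2}\sum_{l\le k}\eps_l\xi_l$.

Besides the usual product $x\cdot y$ and norms $\norm x_p$ on $\R^M$, we use
\[
\ip xy:=\frac{x\cdot y}{M},\qquad \norm x_M:=\frac{\norm x_2}{\sqrt M}.
\]
Scalar functions, such as $g_a(x):=(|x|-a)_+$, act on vectors coordinatewise.
The letter $G$ denotes an independent standard Gaussian, $\xi$ denotes a copy
of $\xi_1$, and $\sgn0:=1$.

If $V_i$ are independent and centered, with variances summing to one, the
Wasserstein Berry--Esseen inequality \cite[Theorem~3.1]{CGS11} bounds
$|\E f(\sum_iV_i)-\E f(G)|$ by an absolute constant times
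$\Lip(f)\sum_i\E|V_i|^3$.  Since $\sum_i|v_i|^3\le\norm v_\infty\norm v_2^2$,
rescaling gives
\begin{equation}
\bigl|\E f(v\cdot\xi)-\E f(\norm v_2G)\bigr|\le C\Lip(f)\norm v_\infty
\qquad(v\in\R^M).
\label{eq:BE}
\end{equation}

\subsection{Simple controls and dual certificates}
\label{sec:certificates}

For a power of two $J$, let $\gamma=(\gamma_1,\ldots,\gamma_J)$, where
$\gamma_j=B_{j/J}-B_{(j-1)/J}$.  Let $C_b^\infty$ denote the bounded smooth
functions with bounded derivatives of every order.  If $t$ is dyadic, the
variables $F(\gamma_1,\ldots,\gamma_{tJ})$, with $J$ large and
$F\in C_b^\infty$, are dense in $L^2(\cF^B_t)$.  This follows from martingale
convergence and the density of $C_b^\infty$ in Gaussian $L^2$ spaces.  Such
a variable keeps its form when $J$ is doubled.

\begin{lemma}
\label{lem:simple}
Let $u\in\cU(c)$, $c'>c$, and $\delta>0$.  There are $J$ and functions
$\beta_1,\ldots,\beta_J\in C_b^\infty(\R^J)$, with $\beta_j$ depending only
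on the first $j-1$ coordinates, such that
$\norm{\beta_j(\gamma)}_{L^2}<c'$ for all $j$ and
\begin{equation}
\norm{\Phi(\gamma)-Y^u}_{L^2}<\delta,
\qquad\text{where}\quad
\Phi(y):=\sum_{j=1}^J\Bigl(y_j+\frac{\beta_j(y)}J\Bigr).
\label{eq:Phi}
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $J_0$ equal intervals, where $J_0>c/\delta$ is a power of
two.  Replace $u$ by zero on the first interval, and on each later interval
by its time average over the preceding one.  This changes $Y^u$ by
$\int_{1-1/J_0}^1u_t\dd t$, whose $L^2$ norm is at most $c/J_0<\delta$.  Each
value of the new control has $L^2$ norm at most $c$ and is known at the start
of its interval.  Approximate these finitely many values by $C_b^\infty$
functions of earlier increments on a common finer grid.
\end{proof}

For $F\in C_b^\infty(\R^J)$ and $0\le j\le J$, define $F_j\in C_b^\infty(\R^J)$
by
\[
F_j(y):=\E F(y_1,\ldots,y_j,\gamma_{j+1},\ldots,\gamma_J),
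\qquad\text{so that}\quad
F_j(\gamma)=\E[F(\gamma)\mid\cF^B_{j/J}].
\]

\begin{lemma}
\label{lem:dual}
If $0\le\kappa<R_\alpha$, there are $J$ and $F\in C_b^\infty(\R^J)$ with
\begin{equation}
\E[F(\gamma)B_1]-\frac{\ca}{J}\sum_{j=1}^J\norm{F_j(\gamma)}_{L^2}
>\kappa\,\E|F(\gamma)|.
\label{eq:certificate}
\end{equation}
\end{lemma}

\begin{proof}
The set $\cU(\ca)$ is bounded, closed, and convex in the Hilbert space of
square-integrable progressive processes, hence weakly compact.  Its image
under the continuous affine map $u\mapsto Y^u$ is therefore convex and weakly
compact in $L^2(\cF_1^B)$.  By \eqref{eq:R}, this image is disjoint from the
closed convex set $\{Y:|Y|\le\kappa\text{ a.s.}\}$.  Strict separation gives
$Z\in L^2(\cF_1^B)$ such that
\[
\inf_{u\in\cU(\ca)}\E[ZY^u]>\sup_{|Y|\le\kappa}\E[ZY]=\kappa\,\E|Z|.
\]
Let $Z_t$ be the continuous martingale $\E[Z\mid\cF_t^B]$, and take
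$u_t=-\ca Z_t/\norm{Z_t}_{L^2}$, with $0/0=0$.  We obtain
\[
\E[ZB_1]-\ca\int_0^1\norm{Z_t}_{L^2}\dd t>\kappa\,\E|Z|.
\]
Both sides are continuous in $Z\in L^2$, so we may assume $Z=F(\gamma)$.
Since $\norm{Z_t}_{L^2}$ is nondecreasing, the sum
$J^{-1}\sum_j\norm{Z_{j/J}}_{L^2}$ exceeds the integral by at most
$\norm Z_{L^2}/J$.  Refining the grid with $Z$ fixed proves
\eqref{eq:certificate}.
\end{proof}

\section{Estimates for non-Gaussian signings}
\label{sec:estimates}

\subsection{The mean drift of one sign}
\label{sec:one-sign}

For an arbitrary online algorithm, put
\[
m_k:=\E[\eps_k\xi_k\mid\cF_{k-1}],\qquad d_k:=\eps_k\xi_k-m_k.
\]
Since $\eps_k^2=1$,
\begin{equation}
\E[d_kd_k^\top\mid\cF_{k-1}]=I-m_km_k^\top,\qquad
\norm{m_k}_2\le1,\qquad
\E[d_{k,i}^4\mid\cF_{k-1}]\le16K.
\label{eq:doob}
\end{equation}
The middle bound holds because a covariance matrix is positive semidefinite.
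Moreover, \eqref{eq:BE} and $\E|G|=\cstar$ give
\begin{equation}
|v\cdot m_k|\le\E|v\cdot\xi|\le\cstar\norm v_2+C\norm v_\infty .
\label{eq:budget}
\end{equation}
Almost surely this holds for all rational $v$, and hence for all $v\in\R^M$
at once.  Conversely, delocalized drifts of Euclidean norm below $\cstar$ can
be realized, up to a small error, without knowing $\mu$.

\begin{lemma}
\label{lem:sign}
Fix $\theta<1$.  Let $\norm v_2\le\theta$, $\sigma=(1-\norm v_2^2)^{1/2}$, and
$\eps=\sgn(v\cdot\xi+\sigma G)$.  Then
$\norm{\E[\eps\xi]-\cstar v}_\infty\le C\norm v_\infty^2$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\E\sgn(s+\sigma G)$.  Then $\psi'$ is twice the density of
$N(0,\sigma^2)$, so $\psi''$ is bounded in terms of $\theta$.  Let $x$ be the
$i$th coordinate of $\xi$, and put $S=v\cdot\xi-v_ix$, which is independent of
$x$.  Taylor's formula gives
\[
\E[\eps x]=\E[x\,\psi(S+v_ix)]=v_i\,\E\psi'(S)+O(v_i^2)
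=v_i\,\E\psi'(v\cdot\xi)+O(v_i^2).
\]
By \eqref{eq:BE}, $\E\psi'(v\cdot\xi)=\E\psi'(\norm v_2G)+O(\norm v_\infty)$.
Since $\sigma^2+\norm v_2^2=1$, the last expectation is twice the standard
Gaussian density at zero, namely $\cstar$.
\end{proof}

\subsection{Averaging over the rows}
\label{sec:rows}

Fix $J$ and put $k_j=\lfloor jN/J\rfloor$.  Block $j$ consists of the times
$k_{j-1}<k\le k_j$.  Write $X_{k_j}-X_{k_{j-1}}=A_j+\Delta_j$, where
\[
A_j:=\frac1{\sqrt N}\sum_{k_{j-1}<k\le k_j}m_k,\qquad
\Delta_j:=\frac1{\sqrt N}\sum_{k_{j-1}<k\le k_j}d_k .
\]
Burkholder's inequality \cite{Bur73} states that
$\E(\sum_kd_{k,i})^4\le C\,\E(\sum_kd_{k,i}^2)^2$.  With \eqref{eq:doob}, we get
\begin{equation}
\E\Delta_{j,i}^4\le C,\qquad \norm{A_j}_M\le\sqrt{N/M}\le C.
\label{eq:block-bounds}
\end{equation}
For $F:\R^J\to\R$, let $F(\Delta)\in\R^M$ be the vector with coordinates
$F(\Delta_{1,i},\ldots,\Delta_{J,i})$.

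\begin{proposition}
\label{prop:rows}
The following hold uniformly over online algorithms.
\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item If $F\in C_b^\infty(\R^J)$, $0\le j\le J$, and $w$ is an
$\cF_{k_j}$-measurable vector with $\norm w_M\le1$, then
\[
\E\bigl|\ip{w}{F(\Delta)-F_j(\Delta)}\bigr|\le CN^{-1/2}.
\]
\item If $H:\R^J\to\R$ is continuous and has at most quadratic growth, then
$\ip{\1}{H(\Delta)}\to\E H(\gamma)$ in $L^1$, where $\1=(1,\ldots,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By telescoping, it suffices to bound
$\ip{w}{F_j(\Delta)-F_{j-1}(\Delta)}$ when $w$ is
$\cF_{k_{j-1}}$-measurable.  Condition on $\cF_{k_{j-1}}$.  For
$k_{j-1}\le k\le k_j$, put $y_k=N^{-1/2}\sum_{k_{j-1}<l\le k}d_l$ and,
displaying only the $j$ arguments on which $F_j$ depends,
\[
f_{k,i}(x)=\E_G\,F_j\Bigl(\Delta_{1,i},\ldots,\Delta_{j-1,i},\,
x+\sqrt{(k_j-k)/N}\,G\Bigr).
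\]
These functions are now deterministic, and their first three derivatives are
uniformly bounded.  The value $f_{k,i}(y_{k,i})$ equals $F_j(\Delta)_i$ at
$k=k_j$.  It equals $F_{j-1}(\Delta)_i+O(1/N)$ at $k=k_{j-1}$, because
$(k_j-k_{j-1})/N=1/J+O(1/N)$.  Since
$f_{k-1,i}(x)=\E_Gf_{k,i}(x+G/\sqrt N)$, Taylor's formula gives
\[
f_{k,i}(y_{k,i})-f_{k-1,i}(y_{k-1,i})
=\frac{f'_{k,i}\,d_{k,i}}{\sqrt N}
+\frac{f''_{k,i}\,(d_{k,i}^2-1+m_{k,i}^2)}{2N}
-\frac{f''_{k,i}\,m_{k,i}^2}{2N}
+O\Bigl(\frac{1+|d_{k,i}|^3}{N^{3/2}}\Bigr),
\]
where the derivatives are evaluated at $y_{k-1,i}$.  Multiply by $w_i/M$, and
sum over $i$ and over the times $k$ in block $j$.  We bound the four
contributions by \eqref{eq:doob}, using $\norm w_2^2\le M$ and
$\norm w_1\le M$.

The first is a martingale in $k$.  The conditional covariance of $d_k$ is at
most $I$, so its second moment is at most $C\norm w_2^2/M^2\le C/M$.  The
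second term, summed over $k$ for one fixed $i$, is a martingale with $L^2$
norm $O(N^{-1/2})$.  Its total contribution thus has $L^2$ norm at most
$CN^{-1/2}\norm w_1/M$.  The third contributes at most
$C\norm w_\infty/M\le CM^{-1/2}$, since $\norm{m_k}_2\le1$.  The fourth has
$L^1$ norm at most $CN^{-1/2}\norm w_1/M$.

(b) For $H\in C_b^\infty$, this is (a) with $j=0$ and $w=\1$.  In general,
$H(y)/(1+\norm y_2^4)$ vanishes at infinity.  So for each $\delta>0$ there is
a smooth compactly supported $F$ with $|H(y)-F(y)|\le\delta(1+\norm y_2^4)$.
By \eqref{eq:block-bounds}, replacing $H$ by $F$ changes both sides by
$O(\delta)$ in $L^1$.
\end{proof}

\section{The online algorithm}
\label{sec:algorithm}

We analyze the two stages separately and join them in
Section~\ref{sec:assembly}.

\subsection{Following a control in mean square}
\label{sec:steering}

\begin{proposition}
\label{prop:steering}
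Let $0<c<\ca$, $u\in\cU(c)$, $a\ge0$, and $\delta>\norm{g_a(Y^u)}_{L^2}$.
There is a randomized online algorithm, determined by
$(\alpha,c,u,a,\delta)$, for which
\[
\Pp\bigl(\norm{g_a(X_N)}_M>\delta\bigr)\longrightarrow0,
\qquad \max_i\E X_{N,i}^4=O(1).
\]
\end{proposition}

\begin{proof}
Fix $\theta\in(c/\ca,1)$.  As $g_a$ is $1$-Lipschitz, Lemma~\ref{lem:simple}
provides $\beta_1,\ldots,\beta_J$ with
\begin{equation}
\norm{\beta_j(\gamma)}_{L^2}<\theta\ca,\qquad
\norm{g_a(\Phi(\gamma))}_{L^2}<\delta.
\label{eq:beta}
\end{equation}
At the start of block $j$, the algorithm has stored vectors
$W_1,\ldots,W_{j-1}\in\R^M$.  It computes $b_j=\beta_j(W_1,\ldots,W_{j-1})$
row by row, and resets $b_j$ to zero if $\norm{b_j}_2>\theta\cstar\sqrt N$.
With $v_j=b_j/(\cstar\sqrt N)$ and fresh standard Gaussians $G_k$, it uses
\[
\eps_k=\sgn\Bigl(v_j\cdot\xi_k+\sqrt{1-\norm{v_j}_2^2}\;G_k\Bigr)
\]
throughout the block.  It then stores $W_j=X_{k_j}-X_{k_{j-1}}-b_j/J$.

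We always have $\norm{v_j}_2\le\theta$ and $\norm{b_j}_\infty\le C$.  By
Lemma~\ref{lem:sign}, $\norm{m_k-b_j/\sqrt N}_\infty\le C/N$ in block $j$.
Hence, almost surely,
\begin{equation}
\norm{W_j-\Delta_j}_\infty=\norm{A_j-b_j/J}_\infty\le CN^{-1/2}.
\label{eq:W}
\end{equation}
As $X_N=\sum_j(W_j+b_j/J)$, the fourth-moment bound follows from
\eqref{eq:block-bounds}.

Since $\beta_j$ is Lipschitz, \eqref{eq:W} and Proposition~\ref{prop:rows}(b)
show that $\norm{\beta_j(W_1,\ldots,W_{j-1})}_M$ tends to
$\norm{\beta_j(\gamma)}_{L^2}$ in probability.  In this norm the threshold
for a reset is $\theta\cstar\sqrt{N/M}\to\theta\ca$.  So, by \eqref{eq:beta},
with probability tending to one no reset occurs, and in that case
$\norm{X_N-\Phi(\Delta)}_\infty\le CN^{-1/2}$.  Applying
Proposition~\ref{prop:rows}(b) to $(g_a\circ\Phi)^2$, we conclude that
$\norm{g_a(X_N)}_M\to\norm{g_a(\Phi(\gamma))}_{L^2}<\delta$ in probability.
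\end{proof}

\subsection{Correcting every coordinate}
\label{sec:correction}

Fix $\eta>0$.  For $y\in\R^M$, define
\begin{equation}
\Psi(y):=\min_{r>\norm y_\infty}\left\{r+\frac{\eta^5}{4M}\sum_{i=1}^M
\Bigl[(r-y_i)^{-4}+(r+y_i)^{-4}\Bigr]\right\}.
\label{eq:Psi}
\end{equation}
Clearly $\Psi(y)\ge\norm y_\infty$, and the choice $r=\eta$ gives
$\Psi(0)\le2\eta$.  The expression in braces is strictly convex in $r$ and
diverges at both ends of the range, so it has a unique minimizer $r=r(y)$.
With this $r$, put
\[
p_i^\pm:=\frac1M\Bigl(\frac{\eta}{r\mp y_i}\Bigr)^5,\qquad
p_i:=p_i^+-p_i^-,\qquad
q_i:=\frac{p_i^+}{r-y_i}+\frac{p_i^-}{r+y_i}.
\]
We write $p(y)$ and $q(y)$ when the argument matters.  The first-order
condition for $r$ reads
\begin{equation}
\sum_i(p_i^++p_i^-)=1,
\label{eq:first-order}
\end{equation}
so $\norm p_2\le\norm p_1\le1$.

\begin{lemma}
\label{lem:potential}
For all $y,z\in\R^M$ with $\norm z_\infty\le\frac12\eta M^{-1/5}$,
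\begin{gather}
\Psi(y+z)\le\Psi(y)+p\cdot z+160\sum_iq_iz_i^2,
\label{eq:taylor}\\
\sum_iq_i\le\eta^{-1}\bigl(2+M\norm p_2^2\bigr)^{1/5}.
\label{eq:sublinear}
\end{gather}
\end{lemma}

\begin{proof}
Since $p_i^\pm\le1$, every gap $r\mp y_i$ is at least $\eta M^{-1/5}$, and
adding $z$ reduces it by at most half.  We may therefore use the same $r$ to
bound $\Psi(y+z)$.  The $i$th summand in \eqref{eq:Psi}, including its
prefactor, has derivative $p_i$ at $y_i$.  Its second derivative is at most
$2^6\cdot5q_i$ between $y_i$ and $y_i+z_i$.  This proves \eqref{eq:taylor}.

For each $i$, the number $(\eta/r)^5/M$ lies between $p_i^+$ and $p_i^-$.
Summing the larger of the two over $i$ gives $(\eta/r)^5\le1$, so the smaller
is at most $1/M$.  Thus $\sum_ip_i^+p_i^-\le1/M$, and
\[
M\sum_{i,\pm}(p_i^\pm)^2=M\norm p_2^2+2M\sum_ip_i^+p_i^-\le M\norm p_2^2+2.
\]
Jensen's inequality for the probability weights \eqref{eq:first-order} now
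gives \eqref{eq:sublinear}:
\[
\eta\sum_iq_i=\sum_{i,\pm}p_i^\pm\,(Mp_i^\pm)^{1/5}
\le\Bigl(M\sum_{i,\pm}(p_i^\pm)^2\Bigr)^{1/5}.\qedhere
\]
\end{proof}

Suppose that a vector $e\in\R^M$ is to be cancelled using $\ell$ fresh
columns, relabelled $\xi_1,\ldots,\xi_\ell$.  Truncate them by
$\zeta_{k,i}:=\xi_{k,i}\1_{\{|\xi_{k,i}|\le N^{1/4}\}}$.  The
\emph{correction rule} starts from $y_0=0$ and sets
\begin{equation}
\eps_k=-\sgn\bigl(p(y_{k-1})\cdot\zeta_k\bigr),\qquad
y_k=y_{k-1}+\frac{\eps_k\zeta_k}{\sqrt N}+\frac e\ell .
\label{eq:rule}
\end{equation}
Put
\[
\lambda:=\frac1{6\sqrt K},\qquad
L:=K+\sup_{s\ge0}\Bigl\{\frac{640}{\eta}\,(2+2\alpha s^2)^{1/5}-\lambda s\Bigr\},
\qquad
\tau_N:=\E|\xi_{1,1}-\zeta_{1,1}|^4.
\]
The constant $L$ is finite because $2/5<1$, and it depends only on
$(\alpha,K,\eta)$.  Also $\tau_N\le K$, and $\tau_N\to0$ for each fixed $\mu$.

\begin{proposition}
\label{prop:correction}
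There are $C$ and $N_0$, depending only on $(\alpha,K,\eta)$, with the
following property.  If $N\ge N_0$, $1\le\ell\le N$, and
$\norm e_2\le\lambda\ell/\sqrt N$, then the signs \eqref{eq:rule} satisfy
\[
\E\left(\Bigl\|e+\frac1{\sqrt N}\sum_{k=1}^\ell\eps_k\xi_k\Bigr\|_\infty
-2\eta-\frac{L\ell}N\right)_+\le C\bigl(N^{-1/4}+\tau_N^{1/4}\bigr).
\]
\end{proposition}

\begin{proof}
\emph{The gain from one sign.}  Let $p$ be a fixed vector with
$\norm p_1\le1$.  We have $\E(p\cdot\xi)^2=\norm p_2^2$ and
$\E(p\cdot\xi)^4\le3K\norm p_2^4$.  H\"older's inequality
$\E S^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$ therefore gives
$\E|p\cdot\xi|\ge\norm p_2/\sqrt{3K}\ge3\lambda\norm p_2$.  As
$\E|\xi_{k,i}-\zeta_{k,i}|\le KN^{-3/4}$, it follows that
\begin{equation}
\E|p\cdot\zeta_k|\ge3\lambda\norm p_2-KN^{-3/4}.
\label{eq:gain}
\end{equation}

\emph{One step.}  Write $p=p(y_{k-1})$, $q=q(y_{k-1})$, and
$s_k=\sqrt N\norm p_2$.  Since $\norm{e/\ell}_2\le\lambda/\sqrt N$, the
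increment $z=y_k-y_{k-1}$ satisfies $z_i^2\le2(\zeta_{k,i}^2+1)/N$.  In
particular, $\norm z_\infty\le2N^{-1/4}\le\frac12\eta M^{-1/5}$ for large $N$.
By \eqref{eq:taylor} and Cauchy--Schwarz,
\[
\Psi(y_k)-\Psi(y_{k-1})\le V_k:=-\frac{|p\cdot\zeta_k|}{\sqrt N}
+\frac{\lambda s_k}N+\frac{320}N\sum_iq_i(\zeta_{k,i}^2+1).
\]
From \eqref{eq:gain}, \eqref{eq:sublinear}, and $M\le2\alpha N$, we get
\[
\E[V_k\mid\cF_{k-1}]
\le\frac1N\Bigl(-2\lambda s_k+K+\frac{640}\eta(2+2\alpha s_k^2)^{1/5}\Bigr)
\le\frac{L-\lambda s_k}N .
\]
Conditionally on $\cF_{k-1}$, we also have
$\Var|p\cdot\zeta_k|\le\Var(p\cdot\zeta_k)\le\norm p_2^2\le s_k/\sqrt N$.
Together with $\sum_iq_i\le CN^{1/5}$, this yields
\[
\Var(V_k\mid\cF_{k-1})\le2s_kN^{-3/2}+CN^{-8/5}.
\]

\emph{Summation.}  Let $Q=\sum_{k\le\ell}(V_k-\E[V_k\mid\cF_{k-1}])$ and
$\bar s=N^{-1}\sum_{k\le\ell}s_k$.  Then
\begin{equation}
0\le\norm{y_\ell}_\infty\le\Psi(y_\ell)
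\le2\eta+\frac{L\ell}N-\lambda\bar s+Q.
\label{eq:summed}
\end{equation}
Taking expectations shows that $\lambda\E\bar s\le2\eta+L$.  Hence
$\E Q^2\le2N^{-1/2}\E\bar s+CN^{-3/5}\le CN^{-1/2}$.  Returning to
\eqref{eq:summed}, we find
\[
\E\bigl(\norm{y_\ell}_\infty-2\eta-L\ell/N\bigr)_+\le\E|Q|\le CN^{-1/4}.
\]

\emph{The discarded entries.}  Put $t_{k,i}=|\xi_{k,i}-\zeta_{k,i}|$.  The
vector in the statement differs from $y_\ell$ by at most
$N^{-1/2}\max_i\sum_kt_{k,i}$ in the maximum norm.  Each $t_{k,i}$ is zero or
exceeds $N^{1/4}$, so $\E t_{k,i}\le\tau_NN^{-3/4}$ and
$\E t_{k,i}^2\le\tau_NN^{-1/2}$.  By independence,
\[
\E\Bigl(\sum_{k\le\ell}(t_{k,i}-\E t_{k,i})\Bigr)^4
\le16N\tau_N+3N\tau_N^2\le CN\tau_N.
\]
Bounding the maximum over $i$ by the $\ell^4$ norm gives
\[
\frac1{\sqrt N}\,\E\max_i\sum_{k\le\ell}t_{k,i}
\le\tau_NN^{-1/4}+\frac{(CMN\tau_N)^{1/4}}{\sqrt N}
\le C\bigl(N^{-1/4}+\tau_N^{1/4}\bigr).\qedhere
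\]
\end{proof}

\subsection{Choosing the parameters}
\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $\eta>0$ with $R_\alpha+5\eta<\kappa$, and $u\in\cU(\ca)$ with
$|Y^u|\le R_\alpha+\eta$ almost surely.  Then choose $h\in(0,1)$ so small that
\begin{equation}
Lh<\eta,\qquad 2\sqrt{2\alpha}\,h\le\lambda\eta .
\label{eq:h}
\end{equation}
Put $a=R_\alpha+2\eta$, $\delta=2h^2/\eta$, $\ell=\lceil hN\rceil$, and
$n=N-\ell$.

The first $n$ columns form an instance with $M/n\to\alpha':=\alpha/(1-h)$.
The control $u'=(1-h)u$ has budget $(1-h)\ca<\sqrt{1-h}\,\ca=c_{\alpha'}$,
and $Y^{u'}=(1-h)Y^u+hB_1$.  The elementary bound $g_r(x)\le x^2/r$ gives
\[
g_a(Y^{u'})\le g_\eta(hB_1)\le\frac{h^2B_1^2}\eta,
\qquad\text{so}\qquad
\norm{g_a(Y^{u'})}_{L^2}\le\frac{\sqrt3\,h^2}\eta<\delta.
\]
Thus Proposition~\ref{prop:steering} applies to this instance with the data
$(u',a,\delta)$.  The algorithm has three steps.
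\begin{enumerate}[label=\arabic*.,leftmargin=2em,itemsep=2pt]
\item Sign the first $n$ columns by the algorithm of
Proposition~\ref{prop:steering}.
\item Let $\rho$ be the least $r\ge a$ with
$\norm{g_r(X_n)}_2\le\lambda h\sqrt N$, and put
$e_i=\sgn(X_{n,i})\,g_\rho(X_{n,i})$.
\item Sign the last $\ell$ columns by the correction rule \eqref{eq:rule} for
this $e$.
\end{enumerate}
All of its parameters are determined by $(\alpha,\kappa,K)$.

The vector $X_n$ is $\sqrt{n/N}\le1$ times the normalized sum in
Proposition~\ref{prop:steering}, so it satisfies both conclusions of that
proposition.  By \eqref{eq:h}, $\delta\sqrt M\le\lambda h\sqrt N$, and hence
$\Pp(\rho>a)\to0$.  Using $g_r(x)\le x^2/r$ again, we always have
\[
\rho\le a+\frac1{\lambda h}\Bigl(\frac1N\sum_iX_{n,i}^4\Bigr)^{1/2}.
\]
So $\rho$ is bounded in $L^2$, and Cauchy--Schwarz gives $\E(\rho-a)\to0$.

By construction, $\norm e_2\le\lambda\ell/\sqrt N$ and
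$\norm{X_n-e}_\infty\le\rho$.  In particular,
\[
D_{M,N}\le\rho+\Bigl\|e+\frac1{\sqrt N}\sum_{k=n+1}^N\eps_k\xi_k\Bigr\|_\infty .
\]
Apply Proposition~\ref{prop:correction} conditionally on $\cF_n$.  Since
$L\ell/N\le\eta$ for large $N$,
\[
\E(D_{M,N}-a-3\eta)_+\le\E(\rho-a)+C\bigl(N^{-1/4}+\tau_N^{1/4}\bigr)
\longrightarrow0 .
\]
As $a+3\eta<\kappa$, this gives $\E(D_{M,N}-\kappa)_+\to0$, and Markov's
inequality gives $\Pp(D_{M,N}>\kappa)\to0$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $\kappa\ge0$.  It suffices to treat an arbitrary sequence of
online algorithms, since we can choose them to come within $1/N$ of the
supremum.  Take $J$ and $F$ from Lemma~\ref{lem:dual}, and write
\[
\ip{F(\Delta)}{X_N}
=\ip{F(\Delta)}{\Delta_1+\cdots+\Delta_J}+\sum_{j=1}^J\ip{F(\Delta)}{A_j}.
\]
Proposition~\ref{prop:rows}(b) gives the limits in probability
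\begin{gather*}
\ip{F(\Delta)}{\Delta_1+\cdots+\Delta_J}\to\E[F(\gamma)B_1],\\
\norm{F_j(\Delta)}_M\to\norm{F_j(\gamma)}_{L^2},\qquad
\ip{\1}{|F(\Delta)|}\to\E|F(\gamma)|.
\end{gather*}
The vector $A_j$ is $\cF_{k_j}$-measurable, and $\norm{A_j}_M\le C$ by
\eqref{eq:block-bounds}.  Proposition~\ref{prop:rows}(a) therefore gives
\[
\ip{F(\Delta)}{A_j}=\ip{F_j(\Delta)}{A_j}+o_{\Pp}(1).
\]
Because \eqref{eq:budget} holds for all $v$ at once, we may apply it to the
random vector $v=F_j(\Delta)$, whose coordinates are bounded.  Summing over
block $j$,
\[
\bigl|\ip{F_j(\Delta)}{A_j}\bigr|
\le\frac{k_j-k_{j-1}}{M\sqrt N}\Bigl(\cstar\sqrt M\,\norm{F_j(\Delta)}_M+C\Bigr)
=\frac{\ca}J\norm{F_j(\gamma)}_{L^2}+o_{\Pp}(1).
\]
Altogether,
\[
\ip{F(\Delta)}{X_N}-\kappa\ip{\1}{|F(\Delta)|}
\ge\E[F(\gamma)B_1]-\frac{\ca}J\sum_{j=1}^J\norm{F_j(\gamma)}_{L^2}
-\kappa\,\E|F(\gamma)|-o_{\Pp}(1).
\]
The constant on the right is positive by \eqref{eq:certificate}.  The left
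side is at most zero whenever $\norm{X_N}_\infty\le\kappa$.  Hence
$\Pp(D_{M,N}\le\kappa)\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
For $\kappa\ge0$ we have $\E D_{M,N}\ge\kappa\,\Pp(D_{M,N}>\kappa)$, so part
(ii) yields $\liminf\inf_\eps\E D_{M,N}\ge R_\alpha$.  This argument did not
assume that $R_\alpha$ is finite.  Proposition~\ref{prop:correction} with
$e=0$, $\ell=N$, and $\eta=1$ gives an algorithm of bounded expected cost,
and so $R_\alpha<\infty$.  Finally,
$\E D_{M,N}\le\kappa+\E(D_{M,N}-\kappa)_+$.  Applying part (i) and letting
$\kappa\downarrow R_\alpha$ gives $\limsup\inf_\eps\E D_{M,N}\le R_\alpha$.
\end{proof}

\end{document}
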